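\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\newtheorem{proposition}{Proposition}
\newtheorem{lemme}[proposition]{Lemma}
\newtheorem{theo}[proposition]{Theorem}
\newtheorem{remarque}[proposition]{Remark}
\numberwithin{equation}{section}
\numberwithin{proposition}{section}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\Z{\mathbb Z}
\def\T{\mathbb T}
\def\cH{\mathcal H}
\def\cX{\mathcal X}
\def\cO{\mathcal O}
\def\cL{\mathcal L}
\def\sa{\mathsf a}
\def\sbb{\mathsf b}
\def\scc{\mathsf c}

\begin{document}
\title[Probabilistic blow-up]{Probabilistic blow-up for energy sub-critical defocusing wave equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study defocusing fractional wave equations on the line, including the beam equation, with a complex valued unknown and a polynomial nonlinearity of large degree. These equations are energy sub-critical, and they are almost surely locally well-posed for the Gaussian Wiener randomisation of any data of positive Sobolev regularity. We prove that almost sure global well-posedness is false: for a dense set of data of small positive regularity, the solution blows up in finite time with positive probability. The singularity is produced by resonance with a train of fast wave packets whose amplitudes tend to zero.
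\end{abstract}

\maketitle

\section{Introduction}

The purpose of this article is to show that a defocusing, energy sub-critical wave equation with randomised data may blow up. For such equations, solutions of finite energy are global, and randomisation gives local solutions far below the energy space. A series of works has proved that these local solutions are almost surely global, usually under an additional regularity assumption which gets stronger with the degree of the nonlinearity. We show that, in general, such an assumption cannot be removed.

\subsection{General randomisations}
Let $\alpha>1$, let $k\geq1$ be an integer and set $D=(1-\partial_x^2)^{1/2}$. We consider
\begin{equation}\label{eq}
\partial_t^2u+D^{2\alpha}u+|u|^{2k}u=0,\qquad u:\R\times\R\to\C .
\end{equation}
For $\alpha=2$ this is a nonlinear beam equation. Write $\cH^s=H^s(\R)\times H^{s-\alpha}(\R)$. The conserved energy
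$$
\int_\R\Big(\frac12|\partial_tu|^2+\frac12|D^\alpha u|^2+\frac{|u|^{2k+2}}{2k+2}\Big)
$$
controls the $L^\infty$ norm. Hence \eqref{eq} is globally well-posed in $\cH^\alpha$ for every $k$.

Fix $\psi\in C_0^\infty(\R)$, supported in $[-1,1]$, with $\sum_{n\in\Z}\psi(\xi-n)=1$. Let $(g_{n,0},g_{n,1})_{n\in\Z}$ be independent standard complex Gaussians on a probability space $(\Omega,\mathcal F,\mathbb P)$. The Wiener randomisation \cite{LM,BOP} of $(u_0,u_1)\in\cH^s$ is
\begin{equation}\label{rand}
u_r^\omega=\sum_{n\in\Z}g_{n,r}(\omega)\,\psi(-i\partial_x-n)u_r,\qquad r=0,1.
\end{equation}
We denote the free evolution by $S(t)(u_0,u_1)=\cos(tD^\alpha)u_0+D^{-\alpha}\sin(tD^\alpha)u_1$, and we set $\cX=L^2\cap L^\infty$. The local theory is standard and does not depend on $k$.

\begin{proposition}\label{local}
Let $s>0$ and $(u_0,u_1)\in\cH^s$. Almost surely, $S(t)(u_0^\omega,u_1^\omega)$ belongs to $C(\R;\cX)$, and \eqref{eq} with data $(u_0^\omega,u_1^\omega)$ has a unique maximal solution
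$$
u^\omega\in S(t)(u_0^\omega,u_1^\omega)+C([0,T^*);H^\alpha),\qquad T^*=T^*(\omega)>0 .
$$
If $T^*<\infty$, then $\|u^\omega(t)\|_{L^\infty}$ is unbounded on $[0,T^*)$.
\end{proposition}

The question is whether $T^*=\infty$ almost surely. For the cubic wave equation on $\T^3$, Burq and Tzvetkov \cite{BT} obtained global solutions for all $s\geq0$ by a probabilistic energy estimate; see also \cite{P}. For a power $3<p\leq5$ in dimension three, the results of \cite{LM,LM2,OP,SX} require a positive lower bound on $s$, which is $s>1/2$ in the quintic case \cite{OP}.

Sun and Tzvetkov \cite{ST} studied the real valued version of \eqref{eq} on compact manifolds of dimension $d<2\alpha$. For a general randomisation on $\T^d$, they proved almost sure global well-posedness when $\frac{k-1}{k}\alpha<s<\alpha$. For the Gibbs measure, Bourgain's argument \cite{B} gave them global solutions at a regularity independent of $k$. They point out this discrepancy in \cite[Section~1.3]{ST}. It leaves open whether the restriction on $s$ is only a defect of the energy method.

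\subsection{Blow-up with positive probability}
Our main result is the following.

\begin{theo}\label{main}
Let $\alpha>1$. There exist $s_0>0$ and $k_0$, depending only on $\alpha$, with the following property. Let $k\geq k_0$, $0<s\leq s_0$ and $\varepsilon>0$. Then for every $(u_0,u_1)$ in a dense subset of $\cH^s$, there is a deterministic time $T\in(0,\varepsilon)$ such that
$$
\mathbb P\,(T^*=T)>0 .
$$
More precisely, with positive probability $u^\omega$ exists on $[0,T)$ and
\begin{equation}\label{rate}
|u^\omega(t,x)|\geq(T-t)^{-1/k}\qquad\text{for }0\leq t<T,\quad|x|\leq(T-t)^{1/2}.
\end{equation}
\end{theo}

By \eqref{rate}, the nonlinearity is not integrable near $(T,0)$. Therefore the solution cannot be continued even as a distributional solution with locally integrable nonlinearity. In contrast, the free evolution of the same data remains bounded and continuous.

To our knowledge, this is the first example of blow-up with positive probability for a defocusing energy sub-critical dispersive equation with randomised data. For energy \emph{super-critical} defocusing equations, blow-up is known; see \cite{MRRS} and the recent preprints \cite{CIP,SWZ}. The preprint \cite{OAI} obtains an open set of blow-up data for a super-critical Schr\"odinger equation on $\T^{12}$, and thus blow-up with positive probability. That route is not available for \eqref{eq}, because data of finite energy are dense and give global solutions. Our event has to involve infinitely many Gaussians, and the mechanism must tolerate their fluctuations. The probabilistic ill-posedness of \cite{OT} is a different phenomenon, which concerns the local theory.

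\begin{remarque}
The proof uses that $u$ is complex valued, that $\alpha>1$, and that fast waves escape to infinity. It does not settle the question on the torus, for real valued solutions, or for $\alpha=1$. We do not optimise $s_0$ and $k_0$, and we do not claim that blow-up has probability one.
\end{remarque}

\subsection{The mechanism}
Equation \eqref{eq} has rotating solutions $Ae^{i\mu t}$ with $A^{2k}=\mu^2-1$. Consider two free wave packets of small amplitude $\zeta$, with spatial frequencies $n$ and $-n-d$ and with time frequencies of opposite signs. Their product oscillates at the frequency $\langle n+d\rangle^\alpha-\langle n\rangle^\alpha$. If this equals $2\mu$, the product locks the phase of the rotating solution. If the frequency of the product increases slowly, then $\mu$ and $A$ follow it. Doubling $\mu$ takes about $A^2\zeta^{-2}$ periods. For large $k$ this is much less than $\mu$, so infinitely many doublings fit in a finite time.

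This effect is known as autoresonance. It goes back to Veksler and McMillan \cite{V,McM}; see \cite{KM} for its parametric form and \cite{DMG} for driving by a chirped beat of two waves. Transfer from high to low frequencies is also a familiar source of ill-posedness \cite{CCT}. Three difficulties have to be overcome here.

First, a packet survives the randomisation only if its spectrum has width less than one. One pair can then increase $\mu$ only by a relative amount $1/d$, and for the data to be in $L^2$ we need $d\gg A^2$. The solution must therefore be handed over, infinitely often, between pairs with independent amplitudes and phases. We show that it stays locked, and that perturbations at every spatial frequency have an adiabatic invariant (Sections \ref{sec-data} and \ref{sec-ode}).

Second, we can describe the solution only in a shrinking neighbourhood of the origin, and \eqref{eq} has no finite speed of propagation. Section \ref{sec-prop} provides a substitute, which requires an almost sharp global bound on the solution.

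Third, the usual energy estimate is far from giving such a bound. In Section \ref{sec-energy} we use instead the energy minus $\mu(t)$ times the charge, as in the stability theory of standing waves \cite{GSS}. We apply it to the low frequency part of a decomposition in the spirit of \cite{B98}. Section \ref{sec-end} concludes the proof.

\section{Probabilistic local well-posedness}

The next lemma is a standard consequence of Khinchin's inequality; compare \cite{LM,OP}.

\begin{lemme}\label{LD}
Let $\Phi\in\cH^0$ have spectrum in $[-M,M]$, where $M\geq1$. For every $\epsilon>0$,
$$
\mathbb E\sup_{0\leq t\leq1}\|S(t)\Phi^\omega\|_{\cX}\leq C_\epsilon M^\epsilon\|\Phi\|_{\cH^0}.
$$
\end{lemme}

\begin{proof}
The $L^2$ bound is immediate. Let $z=S(t)\Phi^\omega$ and $2<q<\infty$. The inequalities of Khinchin, Minkowski and Bernstein give $\|z\|_{L^q(\Omega\times[0,1]\times\R)}\leq C_q\|\Phi\|_{\cH^0}$. The same holds for $\nabla_{t,x}z$ with an extra factor $M^\alpha$. We conclude by the inequality $\|z\|_{L^\infty}\leq C\|z\|_{L^q}^{1-2/q}\|z\|_{W^{1,q}}^{2/q}$ on $[0,1]\times\R$, with $q$ large.
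\end{proof}

\begin{proof}[Proof of Proposition \ref{local}]
The lemma holds on every unit time interval. Summing it over dyadic frequency blocks gives the first assertion. The map $u\mapsto|u|^{2k}u$ is locally Lipschitz from $\cX$ to $L^2$, and $H^\alpha\subset\cX$. Thus Duhamel's formula is solved by contraction. As long as $u$ is bounded, the nonlinearity is $O(\|u\|_{L^2})$ in $L^2$, and Gronwall's lemma gives the continuation criterion.
\end{proof}

\section{Construction of the initial data}\label{sec-data}

\subsection{Notations}
We identify $\C$ with $\R^2$ and write $u\cdot v=\mathrm{Re}(u\bar v)$. Set
$$
F(u)=\frac{|u|^{2k+2}}{2k+2},\qquad f(u)=\nabla F(u)=|u|^{2k}u,\qquad\Lambda(\xi)=(1+\xi^2)^{\alpha/2}.
$$
The sharp projector on $|\xi|\leq M$ is $\Pi_M$, and $\Pi_M^\perp=\mathrm{Id}-\Pi_M$. Let
$$
\gamma=\frac1{2\alpha-1},\qquad\beta=\frac1{2\alpha-2},\qquad p=1+\frac{\beta+\gamma}2 ,
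$$
so that $1+\gamma<p<1+\beta=\beta/\gamma$. For $0<\kappa<1/3$ and $\mu\geq1$ put
$$
\sigma=\frac{\kappa(\alpha-1)}{2\alpha},\qquad N=\mu^{1/\alpha},\qquad K=\mu^{\frac{1-3\kappa}{\alpha-1}},\qquad I_0=\frac1{NK^{\alpha-1}} .
$$
Note that $K^{\alpha\sigma}\leq\mu^{\kappa/2}$. We fix $\kappa=\kappa(\alpha)$ so small that $\alpha\sigma<1/2$, $1+\gamma\leq p(1-\kappa)$, $N\leq K$, $\mu^{-1}\leq I_0^{1-1/\alpha}$, and
\begin{gather}
K^{\frac12-\alpha}\mu^{1+\gamma}\leq\mu^{-\kappa},\qquad\mu^{2+\sigma}I_0^{2-1/\alpha}\leq\mu^{-\kappa},\label{k1}\\
\max\big(K^{1-\frac{3\alpha}2}\mu^{\frac32},\,K^{-\alpha}\mu^{1+\gamma}\big)\leq\mu^{-p(\gamma+\kappa)}.\label{k2}
\end{gather}
This is possible because all these inequalities between exponents are strict at $\kappa=0$. Indeed, the four quantities on the left of \eqref{k1} and \eqref{k2} are then $\mu^{\gamma-\beta}$, $\mu^{-(\alpha-1)/\alpha^2}$, $\mu^{-\beta}$ and $\mu^{\gamma-2\beta}$.

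Next we choose a large integer $Q=Q(\alpha)$, and set
$$
k_0=20Q,\qquad s_0=\frac{\alpha-1}{50Q}.
$$
We fix $k\geq k_0$ and a pair $(v_0,v_1)$ with $\widehat v_r\in C_0^\infty$ and $(\psi(-i\partial_x-1)v_r)(0)\neq0$ for $r=0,1$. Such pairs are dense in $\cH^s$. Finally, we take a large power of two, $J$. The constants in $\lesssim$, $\approx$ and $O(\cdot)$ may depend on all the earlier choices, but not on $J$.

For $j\geq J-1$ let
$$
\mu_j=j^Q,\qquad\zeta_j=j^{-30},\qquad\Delta_j=j^{-1/10}\zeta_j^{-2}\mu_j^{-1},\qquad B_j=\mu_j/j .
$$
Define $t_J=0$, $t_{j+1}=t_j+\Delta_j$ and $T=\lim t_j$. Fix a smooth non-decreasing function $\eta$, equal to $0$ on $(-\infty,1/5]$ and to $1$ on $[2/5,\infty)$. We introduce a clock $m(t)$ by
$$
m(t)=j+\eta\Big(\frac{t-t_j}{\Delta_j}\Big),\qquad t_j\leq t\leq t_{j+1},
$$
and the following functions of time:
$$
\mu=m^Q,\quad\zeta=m^{-30},\quad\Delta=m^{59.9}\mu^{-1},\quad A=\mu^{1/k},\quad\theta(t)=\int_0^t\mu,\quad\ell(t)=\int_t^T\mu^{1-\kappa}.
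$$
Thus $N$, $K$ and $I_0$ are also functions of time, and $A\leq m^{1/20}$.

We write $X\lessapprox Y$ if $X\lesssim m^CY$ with an exponent $C$ which is \emph{independent of $Q$ and $k$}. Only finitely many such exponents occur, and $Q$ is chosen after them. In particular, for each of the fixed $C,c>0$ which occur below,
\begin{equation}\label{int}
\int_0^Tm^C\mu^{1-c}\,dt\lesssim J^{-1},\qquad\int_t^Tm^C\lessapprox\mu(t)^{-1},\qquad\ell\lessapprox\mu^{-\kappa}.
\end{equation}
Both $T$ and $\ell(0)$ tend to zero as $J\to\infty$. A quantity is $O(j^{-\infty})$ if it is $O(j^{-M})$ for every $M$.

\subsection{Definition of the wave packets}
Let $d_j=\lfloor j^{0.99}\rfloor$. Let $n_j$ be the least positive integer with $\Lambda(n_j+d_j)-\Lambda(n_j)\geq2\mu_j$. Then
\begin{equation}\label{nj}
n_j=\Big(\frac{2\mu_j}{\alpha d_j}\Big)^{\frac1{\alpha-1}}+O(j)\geq j^{10},\qquad\Lambda'(n_j)\approx j^{0.01}B_j,
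\end{equation}
and $\Lambda(n_j+d_j)-\Lambda(n_j)=2\mu_j+O(\mu_j/n_j)$. Treating separately the cases $d_{j+1}=d_j$ and $d_{j+1}=d_j+1$, we find $j^{-1}\lesssim|n_{j+1}/n_j-1|\lesssim j^{-0.99}$. Hence
\begin{equation}\label{nonres}
|qn_j+q'n_{j+1}|\gtrsim n_j/j\qquad\text{for }(q,q')\in\Z^2\setminus\{0\},\quad|q|,|q'|\leq2k+1 .
\end{equation}
For $Q$ large, $n_j/j$ exceeds both $j$ and $K(t_{j+1})$ by a positive power of $j$.

We define amplitudes $a_j(t)$, $j\geq J$, as follows. On $[t_j,t_{j+1}]$, put $\eta_j=\eta(\frac{t-t_j}{\Delta_j}-\frac25)$ and
$$
a_j=\zeta_j(1-\eta_j),\qquad a_{j+1}=\zeta_{j+1}\eta_j ,
$$
while all the other amplitudes vanish. Each $a_j$ is smooth and supported in $[t_{j-1}+\frac35\Delta_{j-1},t_j+\frac45\Delta_j]$. Observe that $\mu$ varies only when a single amplitude is present. Set
$$
\lambda_j=\Lambda(n_j)+\mu_j,\qquad e_j^\pm(t)=a_j(t)e^{i\theta(t)\mp i\lambda_jt},\qquad\tau_j^\pm=\mu_j\mp\lambda_j .
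$$
On the support of $a_j$ we have $|\mu-\mu_j|\leq2QB_j$ and $|\mu^{(n)}|\lesssim B_j\Delta_j^{-n}$ for $n\geq1$. Since $B_j\Delta_j=j^{58.9}$, integration by parts gives
\begin{equation}\label{tail}
\int_{|\tau-\tau_j^\pm|\geq3QB_j}|\widehat{e_j^\pm}(\tau)|\,d\tau=O(j^{-\infty}).
\end{equation}
Take $\chi_0\in C_0^\infty$ equal to $1$ on $[-3Q,3Q]$, and let $\xi^\pm(\tau)=\pm\Lambda^{-1}(|\tau|)$, with the positive branch of $\Lambda^{-1}$. Our packets are the free waves
$$
\Psi_j^\pm(t,x)=\frac1{2\pi}\int\widehat{e_j^\pm}(\tau)\,\chi_0\Big(\frac{\tau-\tau_j^\pm}{B_j}\Big)e^{i\tau t+i\xi^\pm(\tau)x}\,d\tau .
$$
By \eqref{nj}, the spatial spectrum of $\Psi_j^\pm$ lies within $O(j^{-0.01})$ of $n_j^\pm$, where $n_j^+=n_j$ and $n_j^-=-n_j-d_j$.

Let $\Phi_j$ be the Cauchy data of $\Psi_j^++\Psi_j^-$ at $t=0$. By Plancherel's theorem,
$$
\|\Phi_j\|_{\cH^0}^2\lesssim\Lambda'(n_j)\|a_j\|_{L^2}^2\lesssim j^{-1.09}.
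$$
For $2^l\geq J$ let $\Phi^{(l)}=\sum_{2^l\leq j<2^{l+1}}\Phi_j$. By \eqref{nj}, the spectra of two terms $\Phi_j$ and $\Phi_{j'}$ of this sum can meet only if $|j-j'|\lesssim j^{0.01}$. Therefore $\|\Phi^{(l)}\|_{\cH^0}\lesssim2^{-l/25}$. The frequencies in $\Phi^{(l)}$ are $O(2^{lQ/(\alpha-1)})$. We define
\begin{equation}\label{data}
(u_0,u_1)=(v_0,v_1)+\sum_{2^l\geq J}\Phi^{(l)} .
\end{equation}
The sum is $O(J^{-1/50})$ in $\cH^{s_0}$. It is thus enough to prove the conclusion of Theorem \ref{main} for \eqref{data}, for all large $J$.

\subsection{The random linear evolution}
Set $g_n=(g_{n,0}+g_{n,1})/2$ and $\check g_n=(g_{n,0}-g_{n,1})/2$. These are independent complex Gaussians. Let $G$ and $\check G$ be the Fourier multipliers with symbols $\sum g_n\psi(\xi-n)$ and $\sum\check g_n\psi(\xi-n)$. Then
$$
S(t)\Phi_j^\omega=\sum_\pm\big(G\Psi_j^\pm(t)+\check G\Psi_j^\pm(-t)\big).
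$$
We write
$$
z^{(l)}=S(t)(\Phi^{(l)})^\omega,\qquad z=\sum_lz^{(l)},\qquad g_j^\pm=g_{n_j^\pm},\qquad\Gamma_j=g_j^+g_j^- .
$$

\begin{proposition}\label{event}
For $J$ large, the following properties hold simultaneously with positive probability.
\begin{enumerate}
\item $|\check g_n|\leq e^{-J}$ for $|n-n_J^\pm|\leq1$.
\item $|g_n|+|\check g_n|\leq j^{0.01}$ for $|n-n_j^\pm|\leq1$ and $j\geq J$.
\item $|\Gamma_j|\geq j^{-3/5}$ and $\mathrm{dist}(0,[\Gamma_j,\Gamma_{j+1}])\geq j^{-2}$ for $j\geq J$.
\item $\sum_l\sup_{0\leq t\leq1}\|z^{(l)}(t)\|_{\cX}\leq1$.
\end{enumerate}
\end{proposition}

\begin{proof}
We condition on (1), which has positive probability. The variables remain independent, centred and uniformly sub-Gaussian, so Lemma \ref{LD} still applies. Hence (2) and (4) fail with a probability which tends to zero as $J\to\infty$.

We have $\mathbb P(|\Gamma_j|<j^{-3/5})\lesssim j^{-6/5}\log j$. The four indices $n_j^\pm,n_{j+1}^\pm$ are distinct, so the angle $\upsilon_j$ between $\Gamma_j$ and $\Gamma_{j+1}$ is uniformly distributed. Thus $\mathbb P(|\sin\upsilon_j|<j^{-1.1})\lesssim j^{-1.1}$. Both bounds are summable, and
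$$
\mathrm{dist}(0,[\Gamma_j,\Gamma_{j+1}])\geq\tfrac12\min(|\Gamma_j|,|\Gamma_{j+1}|)\,|\sin\upsilon_j| .
$$
Therefore (3) also fails with a probability which tends to zero.
\end{proof}

From now on we work on this event. It does not involve the Gaussians which act on $(v_0,v_1)$. Choose cut-offs $\chi_j(t)$, supported in $(t_{j-1},t_{j+1})$ and equal to $1$ within distance $\Delta_j/10$ of the support of $a_j$, with $|\chi_j'|\lesssim\Delta_j^{-1}$. Put $Z_j^\pm=\chi_j\,G\Psi_j^\pm$.

\begin{lemme}\label{packets}
For $0\leq t<T$ and $|x|\leq3J$, the function $S(t)\Phi_j^\omega-Z_j^+-Z_j^-$ and its time derivative are $O(j^{-\infty})$. Moreover,
\begin{gather}
|Z_j^\pm|\lesssim j^2\zeta_j,\qquad|(\partial_t-i\mu(t)\pm i\lambda_j)Z_j^\pm|\lesssim j^3\zeta_j/\Delta_j,\label{cov}\\
e^{\mp in_jx}Z_j^\pm(t,x)=g_j^\pm e_j^\pm(t)+O(|x|)+O(j^{-\infty}).\label{trace}
\end{gather}
\end{lemme}

\begin{proof}
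For fixed $x$, the function $e^{\mp in_jx}G\Psi_j^\pm(\cdot,x)$ is the convolution in time of $e_j^\pm$ with the kernel $\mathsf k_x$ given by
$$
\widehat{\mathsf k_x}(\tau)=\chi_0\Big(\frac{\tau-\tau_j^\pm}{B_j}\Big)G(\xi^\pm(\tau))\,e^{i(\xi^\pm(\tau)\mp n_j)x}.
$$
We have $|\partial_\tau^n\xi^\pm|\lesssim B_j^{-n}$ for $n\geq1$, and $|x|\leq3j$. Hence, for every $n$,
$$
|\mathsf k_x(t)|+j^{-1}|\partial_x\mathsf k_x(t)|\lesssim j^{0.01}B_j\,(1+B_j|t|/j)^{-n}.
$$
Consequently $G\Psi_j^\pm$ and its time derivative are $O(j^{-\infty})$ at distance at least $\Delta_j/10$ from the support of $a_j$. The same argument bounds $\check G\Psi_j^\pm(-t)$ for $j>J$. For $j=J$ we use (1) of Proposition \ref{event}. This proves the first assertion, and the first bound in \eqref{cov} follows from $\|\mathsf k_x\|_{L^1}\lesssim j^{1.01}$.

Applying $\partial_t-i\mu(t)\pm i\lambda_j$ to the convolution gives
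$$
\int\mathsf k_x(t-t')\big[a_j'(t')+i(\mu(t')-\mu(t))a_j(t')\big]e^{i\theta(t')\mp i\lambda_jt'}dt' .
$$
Since $|\mu'|\lesssim B_j/\Delta_j$ on $[t_{j-1},t_{j+1}]$, we obtain the second bound in \eqref{cov}.

Finally, $\psi$ vanishes to infinite order at $\pm1$. Thus $G(\xi)=g_j^\pm+O(j^{-\infty})$ on the spectrum of $\Psi_j^\pm$. With \eqref{tail}, this gives \eqref{trace} at $x=0$. The bound on $\partial_x\mathsf k_x$ gives the general case.
\end{proof}

The tails of very old packets are not small in terms of the current value of $m$. We will therefore include these packets in the unknown. Put $p'=2\alpha/(\alpha-1)$ and
$$
b_l(t)=\eta\big(2^{-p'l}m(t)-1\big),\qquad z^{\rm old}=\sum_lb_lz^{(l)},\qquad\mathfrak g=(\partial_t^2+D^{2\alpha})z^{\rm old}.
$$
If $b_l(t)\neq0$, then $m\geq2^{p'l}$. In that case the frequencies of $z^{(l)}$ are $O(\mu^{1/(2\alpha)})$, we have $\|\partial_tz^{(l)}\|_{L^2}\lesssim\mu^{1/2}$, and $\chi_j(t)=0$ for $2^l\leq j<2^{l+1}$. If $b_l$ is not identically $1$ near $t$, then $2^l\gtrsim m^{1/p'}$. Since $\mathfrak g=\sum(b_l''z^{(l)}+2b_l'\partial_tz^{(l)})$ and $|b_l^{(n)}|\lesssim\Delta^{-n}$, Lemma \ref{packets} yields
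\begin{gather}
\|\mathfrak g\|_{L^2}\lesssim m^{-2}\mu/\Delta,\qquad\|\mathfrak g\|_{L^\infty}\lesssim\mu^2,\label{g}\\
|\mathfrak g|+|z-z^{\rm old}-Z|=O(m^{-\infty})\quad\text{for }|x|\leq3J,\qquad Z:=\sum_j(Z_j^++Z_j^-).\label{new}
\end{gather}

\subsection{The averaged nonlinearity}
For angles $\phi=(\phi_j)$, set $Z_\phi=\sum_j(e^{i\phi_j}Z_j^++e^{-i\phi_j}Z_j^-)$. At a given time, at most two consecutive indices contribute. Let $\mathbf A$ denote the average over $\phi$, and define
$$
F^\sharp(t,x,y)=\mathbf A\,F(y+Z_\phi(t,x)),\qquad f^\sharp=\nabla_yF^\sharp .
$$
The corresponding objects at the origin are
$$
\mathbb F(t,v)=\mathbf A\,F\Big(v+\sum_ja_j(t)(e^{i\phi_j}g_j^++e^{-i\phi_j}g_j^-)\Big),\qquad f_0(t,y)=e^{i\theta}\nabla\mathbb F(t,e^{-i\theta}y).
$$
The factors $e^{\pm i(n_jx-\lambda_jt)}$ can be absorbed in $\phi_j$. Hence \eqref{trace} gives
\begin{equation}\label{freeze}
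|f^\sharp(t,x,y)-f_0(t,y)|\lesssim\mu^2|x|+O(m^{-\infty})\qquad\text{for }|x|\leq1,\quad|y|\lesssim A .
\end{equation}

\section{Stable ODE profile}\label{sec-ode}

Let $\rho=m^4\zeta^2\mu=m^{3.9}/\Delta$. In this section, $\varphi=\cO(w)$ means that $|\varphi^{(n)}(t)|\lesssim_nw(t)\rho(t)^n$ on $[0,T)$ for every $n\geq0$.

\subsection{Phase locking}
Put $\Gamma(t)=\sum_ja_j(t)^2\Gamma_j$. By Proposition \ref{event},
\begin{equation}\label{Gamma}
m^{-2}\zeta^2\lesssim|\Gamma|\lesssim m^{0.02}\zeta^2,\qquad|\Gamma|\gtrsim m^{-3/5}\zeta^2\ \text{ on the support of }\mu' .
\end{equation}
Since $|\Gamma^{(n)}|\lesssim m^{0.02}\zeta^2\Delta^{-n}$, we can write $\Gamma=-|\Gamma|e^{2i\varphi_*}$ with $|\Gamma|=\cO(|\Gamma|)$ and $\varphi_*'=\cO(\rho)$.

We expand $\mathbb F$ in powers of the amplitudes $a_j$. The odd orders have zero average, and
$$
F''(v)(h,h)=(k+1)|v|^{2k}|h|^2+k|v|^{2k-2}\mathrm{Re}(\bar v^2h^2).
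$$
In the polar coordinates $v=Re^{i(\varphi_*+\vartheta)}$, we obtain
\begin{equation}\label{expand}
\mathbb F=\frac{R^{2k+2}}{2k+2}+R^{2k}\Big(\frac{k+1}2\sum_{j,\pm}a_j^2|g_j^\pm|^2-k|\Gamma|\cos2\vartheta\Big)+\mathbb F_4 .
\end{equation}
Here $\mathbb F_4$ is a finite sum of terms $\cO(m\zeta^4)R^ne^{in'\vartheta}$ with $0\leq n\leq2k-2$.

\begin{proposition}\label{profile}
There exists $U=Re^{i(\theta+\varphi_*+\vartheta)}$, depending measurably on $\omega$, with $R=A(1+\cO(m^4\zeta^2))$ and $\vartheta=\cO(m^{-1/5})$, such that
$$
\mathfrak r:=U''+U+f_0(t,U)=e^{i(\theta+\varphi_*+\vartheta)}\,\cO(\mu^{-10}).
$$
\end{proposition}

\begin{proof}
Write $R=Ar$ and $\varpi=\mu+\varphi_*'+\vartheta'$. The equation $\mathfrak r=0$ reads
\begin{equation}\label{polar}
R''-R\varpi^2+R+\partial_R\mathbb F=0,\qquad(R^2\varpi)'+\partial_\vartheta\mathbb F=0 .
\end{equation}
Equivalently, $r^{2k}=1+\mathcal A$ and $\sin2\vartheta=\mathcal B$, where
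$$
\mathcal A=\frac1{\mu^2}\Big(\varpi^2-\mu^2-1-\frac{R''+\partial_R(\mathbb F-F)}R\Big),\qquad
\mathcal B=-\frac{(R^2\varpi)'+\partial_\vartheta\mathbb F_4}{2k\mu^2r^{2k}|\Gamma|}.
$$
Starting from $(1,0)$, we iterate the map $(r,\vartheta)\mapsto((1+\mathcal A)^{1/(2k)},\frac12\arcsin\mathcal B)$ finitely many times.

Assume that $r=1+\cO(m^4\zeta^2)$ and $\vartheta=\cO(m^{-1/5})$. Then $\mathcal A=\cO(m^4\zeta^2)$ and $r^2\varpi/\mu=1+\cO(m^4\zeta^2)$. We decompose
\begin{equation}\label{torque}
(R^2\varpi)'=(A^2\mu)'\,\frac{r^2\varpi}\mu+A^2\mu\Big(\frac{r^2\varpi}\mu\Big)' .
\end{equation}
We have $\mu'=\cO(m^{-9/10}\zeta^2\mu^2)$ and $A^2\leq m^{1/10}$. By the last bound in \eqref{Gamma}, the first term of \eqref{torque} contributes $\cO(m^{-1/5})$ to $\mathcal B$. The second term contributes $\cO(m^{11}\zeta^2)$, and $\mathbb F_4$ contributes $\cO(m^3\zeta^2)$. For $J$ large, the next iterate is thus well defined and satisfies bounds of the same form.

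Now let two such pairs differ by $(\cO(\zeta w),\cO(w))$, for some weight $w$. The corresponding $\mathcal A$ differ by $\cO(m^4\zeta^2w)$. The quantities $r^2\varpi/\mu$ differ by $\cO(\zeta w)$. By \eqref{torque} and \eqref{Gamma}, the corresponding $\mathcal B$ differ by
$$
\cO\Big(\zeta w+\frac{A^2\rho\,\zeta w}{\mu|\Gamma|}+m^3\zeta^2w\Big)=\cO(m^7\zeta w).
$$
Thus each iteration replaces $w$ by $m^7\zeta w=m^{-23}w$. The first two iterates satisfy the assumption with $w=1$. After $Q$ iterations we have $w=\mu^{-23}$, which gives the result.
\end{proof}

\subsection{The linearised equation}
Let $\cL(t)$ be the differential of $f_0(t,\cdot)$ at $U(t)$. It is an $\R$-linear map, with $|\cL|\lesssim\mu^2$.

\begin{proposition}\label{adiab}
There is an absolute constant $C$ such that the following holds uniformly in the parameter $\Lambda\geq1$. If $\delta''+\Lambda^2\delta+\cL(t)\delta=0$, then
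$$
\mathcal N=(\Lambda+\mu)|\delta|^2+\frac{|\delta'|^2}{\Lambda+\mu}
$$
satisfies $\mathcal N(t)\lesssim m(t)^C\mathcal N(t')$ for $0\leq t'\leq t<T$.
\end{proposition}

\begin{proof}
\textbf{Step 1: the rotating frame.} Write $\delta=(\delta_1+i\delta_2)U/R$ with $\delta_1,\delta_2$ real. Then
\begin{align*}
\delta_1''-2\varpi\delta_2'+\sa\delta_1+(\scc-\varpi')\delta_2&=0,\\
\delta_2''+2\varpi\delta_1'+\sbb\delta_2+(\scc+\varpi')\delta_1&=0,
\end{align*}
where
$$
\sa=\Lambda^2-\varpi^2+\partial_R^2\mathbb F,\qquad
\sbb=\Lambda^2-\varpi^2+\frac{\partial_R\mathbb F}R+\frac{\partial_\vartheta^2\mathbb F}{R^2},\qquad
\scc=\partial_R\Big(\frac{\partial_\vartheta\mathbb F}R\Big).
$$
By \eqref{expand}, $\sa=\Lambda^2-1+2k\mu^2(1+\cO(m^4\zeta^2))$, and both $\scc$ and $\varpi'$ are $\cO(\rho\mu)$. The first equation in \eqref{polar} holds up to $\cO(\mu^{-10})$, and it gives
$$
\sbb=\Lambda^2-1+4kR^{2k-2}|\Gamma|\cos2\vartheta+\cO(m^8\zeta^4\mu^2).
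$$
Hence $\sa\approx(\Lambda+\mu)^2$, $\sbb\gtrsim m^{-3}\zeta^2(\Lambda+\mu)^2$ and $\sa-\sbb\approx\mu^2$. Each of these three positive functions is $\cO$ of itself.

\textbf{Step 2: normal modes.} Set
$$
\mathsf x=\big(\delta_1,\ \sbb^{-1/2}(\delta_2'+2\varpi\delta_1)\big),\qquad\mathsf y=\big(\delta_1',\ -\sbb^{1/2}\delta_2\big).
$$
A direct computation gives $\mathsf x'=\mathsf y+\mathsf B\mathsf x$ and $\mathsf y'=-\mathsf C\mathsf x-\mathsf B^T\mathsf y$, with
$$
\mathsf C=\begin{pmatrix}\sa+4\varpi^2&-2\varpi\sqrt\sbb\\-2\varpi\sqrt\sbb&\sbb\end{pmatrix},\qquad
\mathsf B=\begin{pmatrix}0&0\\(\varpi'-\scc)/\sqrt\sbb&-\sbb'/(2\sbb)\end{pmatrix}.
$$
The eigenvalues $\nu_1^2>\nu_2^2$ of $\mathsf C$ are given by
$$
2\nu_1^2=\sa+\sbb+4\varpi^2+\sqrt{(\sa-\sbb+4\varpi^2)^2+16\varpi^2\sbb},\qquad\nu_1^2\nu_2^2=\sa\sbb .
$$
Thus $\nu_1\approx\Lambda+\mu$, $\nu_2\approx\sqrt\sbb$, $\nu_n=\cO(\nu_n)$ and $\nu_1/\nu_2\lesssim m^2/\zeta$. Put $\nu=\mathrm{diag}(\nu_1,\nu_2)$. Then $\mathsf O^T\mathsf C\mathsf O=\nu^2$, where $\mathsf O$ is the rotation of angle
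$$
-\frac12\arctan\frac{4\varpi\sqrt\sbb}{\sa-\sbb+4\varpi^2}=\cO\big(\min(1,\sqrt\sbb/\mu)\big).
$$
The vector $\mathsf z=\nu^{1/2}\mathsf O^T\mathsf x+i\nu^{-1/2}\mathsf O^T\mathsf y\in\C^2$ solves
$$
\mathsf z'=-i\nu\mathsf z+\tfrac12(W-W^T)\mathsf z+\tfrac12(W+W^T)\bar{\mathsf z},
$$
where
$$
W=\nu^{1/2}(\mathsf O^T\mathsf B\mathsf O-\mathsf O^T\mathsf O')\nu^{-1/2}+\tfrac12\nu'\nu^{-1}.
$$
We have $\mathsf B_{21}=\cO(\rho\mu/\sqrt\sbb)$ and $\mathsf B_{22}=\cO(\rho)$. In every entry of $\mathsf O^T\mathsf B\mathsf O$ except the entry $(2,1)$, the coefficient $\mathsf B_{21}$ is multiplied by the sine of the rotation angle. It follows that
$$
W_{11},W_{22}=\cO(\rho),\qquad W_{12},W_{21}=\cO\big(\rho\sqrt{\nu_1/\nu_2}\big)=\cO(\rho\,m\,\zeta^{-1/2}).
$$

\textbf{Step 3: the adiabatic invariant.} We have
$$
\frac d{dt}|\mathsf z|^2=\mathrm{Re}\sum_{n,n'}(W_{nn'}+W_{n'n})\mathsf z_n\mathsf z_{n'} .
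$$
To remove this term, define
$$
\mathcal J=|\mathsf z|^2+\mathrm{Im}\sum_{n,n'}\mathsf S_{nn'}\mathsf z_n\mathsf z_{n'},\qquad\mathsf S_{nn'}=\frac{W_{nn'}+W_{n'n}}{\nu_n+\nu_{n'}} .
$$
Here $\mathsf S_{22}=\cO(\rho/\nu_2)=\cO(m^6\zeta)$, and the other entries are $\cO(m^5\zeta^{3/2})$. Therefore $\mathcal J\approx|\mathsf z|^2$ and
$$
|\mathcal J'|\lesssim(|\mathsf S'|+|\mathsf S||W|)\,|\mathsf z|^2\lesssim\rho\,m^7\zeta^{1/2}\mathcal J\leq m^{-4}\Delta^{-1}\mathcal J .
$$
The integral of $m^{-4}\Delta^{-1}$ over $[0,T)$ is $O(\sum j^{-4})$. Hence $|\mathsf z(t)|\approx|\mathsf z(t')|$. Finally, $\nu_1$, $\nu_2$ and $\sqrt\sbb$ are comparable to $\Lambda+\mu$ up to a fixed power of $m$. Thus $\mathcal N$ and $|\mathsf z|^2$ are comparable up to a fixed power of $m$, and the result follows.
\end{proof}

\section{Approximate finite speed of propagation}\label{sec-prop}

For $r=0,1$, let $E_r(t,t',\xi)$ be the real $2\times2$ matrix which solves
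$$
\partial_t^2E_r+\Lambda(\xi)^2E_r+r\cL(t)E_r=0,\qquad E_r|_{t=t'}=0,\quad\partial_tE_r|_{t=t'}=\mathrm{Id}.
$$
We write $E_r(t,t')$ for the associated Fourier multiplier. Thus $E_0(t,t')=D^{-\alpha}\sin((t-t')D^\alpha)$, and Proposition \ref{adiab} gives
\begin{equation}\label{E1}
|E_1(t,t',\xi)|\lesssim m(t)^C(\Lambda(\xi)+\mu(t))^{-1/2}(\Lambda(\xi)+\mu(t'))^{-1/2}.
\end{equation}
With this $C$, set $\Theta_0(t)=1$ and $\Theta_1(t)=m(t)^C\mu(t)^{-\sigma}$. Fix an even function $\chi_*\in C_0^\infty((-3/2,3/2))$ with values in $[0,1]$ and equal to $1$ on $[-1,1]$. Let $P_t$ be the multiplier with symbol $\chi_*(\xi/K(t))$.

\begin{lemme}\label{prop}
Let $r\in\{0,1\}$ and $0<t<T$. In this lemma and its proof, $\mu,N,K,I_0$ and the symbol $\lessapprox$ refer to the time $t'\in[0,t]$.
\begin{enumerate}
\item If $\|H(t')\|_{L^2}\lessapprox\mu^{2+\gamma}$, then
$$
\Big\|\int_0^tE_r(t,t')(1-P_{t'})H(t')\,dt'\Big\|_{\cX}\lesssim J^{-1}\Theta_r(t).
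$$
\item We have $\|E_r(t,t')P_{t'}\|_{L^\infty\to L^\infty}\lessapprox\Theta_r(t)\,\mu^{\sigma-1}$.
\item Let $V\subset\R$ be closed. Assume that $\|H(t')\|_{L^1+L^\infty}\lessapprox\mu^2$, and that $H(t')$ is supported at distance at least $\ell(t')-\ell(t)$ from $V$. Then
$$
\Big\|\int_0^tE_r(t,t')P_{t'}H(t')\,dt'\Big\|_{L^\infty(V)}\lesssim J^{-1}\Theta_r(t).
$$
If $\|H(t')\|_{L^1}\lessapprox\mu^2$, the same bound holds in $L^2(V)$.
\end{enumerate}
\end{lemme}

\begin{proof}
We drop the index $r$. Put $[\xi]=|\xi|+N$, so that $\Lambda+\mu\approx[\xi]^\alpha$. Put also $I=\int_{t'}^tm^C$ and $d=\ell(t')-\ell(t)\leq1$. By \eqref{int}, and since $m^{Q(1-\kappa)-C}$ is non-decreasing,
$$
t-t'\leq I\lessapprox\mu^{-1},\qquad I\lessapprox\mu^{\kappa-1}d .
$$
Duhamel's formula gives
\begin{equation}\label{dxi}
\partial_\xi E(t,t',\xi)=-(\Lambda^2)'(\xi)\int_{t'}^tE(t,t'',\xi)E(t'',t',\xi)\,dt'' ,
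\end{equation}
and we iterate this identity to compute $\partial_\xi^2E$. For $r=1$ we estimate each factor by \eqref{E1}. Each intermediate time $t''$ then costs $m(t'')^C[\xi]^{-\alpha}$. For $r=0$ each factor is at most $\min(T-t',\Lambda^{-1})\lessapprox[\xi]^{-\alpha}$. In both cases,
\begin{gather*}
|E|\lessapprox\Theta[\xi]^{\alpha\sigma-\alpha},\qquad|\partial_\xi E|\lessapprox\Theta I[\xi]^{\alpha\sigma-1},\\
|\partial_\xi^2E|\lessapprox\Theta[\xi]^{\alpha\sigma}\big(I^2[\xi]^{\alpha-2}+I[\xi]^{-2}\big).
\end{gather*}

The norm of $E(1-P_{t'})$ from $L^2$ to $\cX$ is therefore $\lessapprox\Theta K^{\alpha\sigma+\frac12-\alpha}$. By \eqref{k1}, the integrand in (1) is $\lessapprox\Theta\mu^{1-\kappa/2}$. Assertion (1) follows from \eqref{int}.

Let $M$ be the symbol of $EP_{t'}$, and let $\mathsf k$ be its kernel. Since $\alpha\sigma<1/2$,
$$
\|M\|_{L^2}\lessapprox\Theta N^{\alpha\sigma-\alpha+\frac12},\qquad\|M'\|_{L^2}\lessapprox\Theta N^{\alpha\sigma-\alpha-\frac12}.
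$$
Thus $\|\mathsf k\|_{L^1}\lesssim\|M\|_{L^2}^{1/2}\|M'\|_{L^2}^{1/2}\lessapprox\Theta\mu^{\sigma-1}$, which is (2).

For (3), by Young's inequality, it suffices to estimate the integral in $t'$ of $\mu^2\|\mathsf k\|_{(L^1\cap L^\infty)(|x|\geq d)}$. Suppose first that $t-t'\geq I_0$. Then $I\geq I_0\geq K^{-\alpha}$, so
$$
\|M''\|_{L^1}\lessapprox\Theta K^{\alpha\sigma}\big(I^2K^{\alpha-1}+IN^{-1}+K^{-\alpha-1}\big)\lesssim\Theta K^{\alpha\sigma}I^2K^{\alpha-1}.
$$
Using $|\mathsf k(x)|\lesssim x^{-2}\|M''\|_{L^1}$ and $d\leq1$, we get
$$
\mu^2\|\mathsf k\|_{(L^1\cap L^\infty)(|x|\geq d)}\lessapprox\Theta K^{\alpha\sigma}\mu^{2\kappa}K^{\alpha-1}\leq\Theta\mu^{1-\kappa/2},
$$
and \eqref{int} applies.

Suppose next that $t-t'\leq I_0$. Since $I_0\leq\mu^{-1}\ll\Delta$, we have $m(t')\approx m(t)$, and these $t'$ form a set of measure $O(I_0(t))$. Proposition \ref{adiab} gives $|\partial_tE|\lessapprox1$, so that $|E|\lessapprox\min(I_0,\Lambda^{-1})$. Hence $\|\mathsf k\|_{L^\infty}\lessapprox I_0^{1-1/\alpha}$. Together with (2), this gives $\|\mathsf k\|_{L^1\cap L^\infty}\lessapprox\Theta\mu^\sigma I_0^{1-1/\alpha}$. By \eqref{k1}, the total contribution of these times is $\lessapprox\Theta\mu^{-\kappa}$, which is $O(J^{-1}\Theta)$.
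\end{proof}

\section{Energy estimate}\label{sec-energy}

\subsection{Choice of the low frequencies}
Only finitely many Gaussians occur in $(v_0^\omega,v_1^\omega)$, and they are independent of those used so far. We ask that those with $n\neq1$ have modulus at most $1$. We ask that $g_{1,0}$ and $g_{1,1}$ be such that
\begin{equation}\label{seed}
|v_0^\omega(0)-U(0)|+|v_1^\omega(0)-U'(0)|\leq e^{-J}.
\end{equation}
By our assumption on $(v_0,v_1)$, this has positive conditional probability. We thus obtain an event of positive probability, on which we work until the end. All Schwartz seminorms of $v_0^\omega$ and $v_1^\omega/\mu(0)$ are then $O(A(0))$, and their spectra lie in a fixed compact set.

Let $u$ be the solution with data $(u_0^\omega,u_1^\omega)$, and let $w=u-z$. Then
\begin{equation}\label{duh}
w(t)=S(t)(v_0^\omega,v_1^\omega)-\int_0^tE_0(t,t')f(u(t'))\,dt' .
\end{equation}
We define the exterior region by $V(t)=\{|x|\geq2J-\ell(t)\}$.

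\begin{proposition}\label{global}
For $J$ large we have $T^*\geq T$, and on $[0,T)$
\begin{equation}\label{H}
\|u\|_{L^{2k+2}}^{k+1}\leq m\mu,\qquad\|u\|_{L^\infty}^{k+1}\leq m^2\mu^{1+\gamma},\qquad\|w\|_{\cX(V(t))}\leq1 .
\end{equation}
\end{proposition}

The inequalities \eqref{H} are strict at $t=0$. In the rest of this section we assume them on $[0,t_*]$, where $t_*<\min(T,T^*)$, and we show that they hold there with a factor $1/2$. By continuity and Proposition \ref{local}, this proves Proposition \ref{global}.

By H\"older's inequality on $|x|\leq2J$, and since $J\leq m$ and $k\geq20Q$, the assumption \eqref{H} implies
\begin{equation}\label{cons}
\|u\|_{L^2}\lesssim m^{3/5},\qquad\|f(u)\|_{L^1}\lessapprox\mu^2,\qquad\|f(u)\|_{L^2}+\||u|^{2k}\|_{L^2}\lessapprox\mu^{2+\gamma}.
\end{equation}

\subsection{The exterior region}
Since $T\mu(0)\lesssim J^{61}$, the first term in \eqref{duh} is $O(J^{-\infty})$ in $\cX(V(t))$. On $V(t')$, the function $f(u(t'))$ is $O(1)$ in $L^2$, and it contributes $O(T)$ in $\cX$. To its restriction to the complement of $V(t')$, we apply (1) and (3) of Lemma \ref{prop} with $r=0$. We obtain $\|w\|_{\cX(V(t))}\lesssim J^{-1}$. This improves the last bound in \eqref{H}.

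\subsection{Frequency decomposition}
Let $\mathcal I_l=[t_{2^l},t_{2^{l+1}})$, $K_l=K(t_{2^l})$ and $\mu_{(l)}=2^{lQ}$. Define
$$
w_l(t)=-\int_{\mathcal I_l\cap[0,t]}E_0(t,t')f(u(t'))\,dt' .
$$
The high frequencies of $w_l$ are small in $\cX$, but our bound on their energy is poor. We therefore move them to the low frequency part only after a delay. For $t\in\mathcal I_l$, set
$$
h=\sum_{l'\leq l/p}\Pi_{K_l}^\perp w_{l'}+\sum_{l/p<l'\leq l}\Pi_{K_{l'}}^\perp w_{l'},\qquad y=w+z^{\rm old}-h .
$$
Then $u=y+h+z-z^{\rm old}$. On $\mathcal I_l$ we have
\begin{equation}\label{eqy}
y=\Pi_{K_l}y,\qquad\partial_t^2y+D^{2\alpha}y=-\Pi_{K_l}f(u)+\mathfrak g .
\end{equation}
Let $\chi(x)=\chi_*(x/(2J))$, and define the oscillating part of the nonlinearity by
$$
\mathfrak o=\chi\,\big(f(y+Z)-f^\sharp(t,x,y)\big).
$$

\begin{lemme}\label{high}
We have
$$
\|h\|_{\cX}\lessapprox\mu^{-\gamma-\kappa},\qquad\|\Pi_{2K}\mathfrak o\|_{\cX}=O(m^{-\infty}).
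$$
The jump of $(y,\partial_ty)$ at $t_{2^l}$ is $\lessapprox\mu^{1-\kappa}$ in $\cH^\alpha$.
\end{lemme}

\begin{proof}
We have $|\mathcal I_l|\lessapprox\mu_{(l)}^{-1}$. Hence \eqref{cons} gives
\begin{equation}\label{wl}
\|(w_l,\partial_tw_l)\|_{\cH^\alpha}\lessapprox\mu_{(l)}^{1+\gamma}.
\end{equation}
We use van der Corput's lemma \cite[Ch.~VIII]{Stein}: if $|\varphi''|\geq\lambda$ on an interval, then the integral of $e^{i\varphi}a$ over it is $O(\lambda^{-1/2}(\|a\|_{L^\infty}+\|a'\|_{L^1}))$. Here $\Lambda''(\xi)\approx|\xi|^{\alpha-2}$ for $|\xi|\geq1$. Summing over dyadic intervals, we see that the kernel of $\Pi_M^\perp E_0(t,t')$ is $O(M^{1-3\alpha/2}(t-t')^{-1/2})$ for $M\geq1$. With \eqref{cons}, \eqref{wl} and \eqref{k2}, we get
$$
\|\Pi_{K_l}^\perp w_{l'}\|_{\cX}\lessapprox K_l^{1-\frac{3\alpha}2}\mu_{(l)}^{3/2}+K_l^{-\alpha}\mu_{(l)}^{1+\gamma}\lesssim\mu_{(l)}^{-p(\gamma+\kappa)},\qquad l'\leq l .
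$$
Every projector in the definition of $h$ has an index larger than $l/p$, and there are $O(\log m)$ terms. This proves the bound on $h$.

The jump at $t_{2^l}$ involves only the $w_{l'}$ with $l'\leq l/p$. By \eqref{wl}, it is $\lessapprox\mu^{(1+\gamma)/p}\leq\mu^{1-\kappa}$.

Let $t\in[t_j,t_{j+1}]$. The function $f(y+Z_\phi)$ is a trigonometric polynomial in $(\phi_j,\phi_{j+1})$, and $f(y+Z)-f^\sharp$ is the sum of its non-constant coefficients. The coefficient of $e^{i(q\phi_j+q'\phi_{j+1})}$ is bounded by a power of $\mu$. Its spectrum lies within $O(K+j)$ of $qn_j+q'n_{j+1}$. By \eqref{nonres}, only the frequencies $|\xi|\gtrsim n_j/j$ of $\chi$ contribute to $\Pi_{2K}\mathfrak o$. The rapid decay of $\widehat\chi$ completes the proof.
\end{proof}

\subsection{The energy in the rotating frame}
By \eqref{H}, \eqref{cons} and Lemma \ref{high}, we have $\|y\|_{L^2}\lesssim m^{3/5}$, $\|y\|_{L^{2k+2}}^{k+1}\lesssim m\mu$ and $\|y\|_{\cX(|x|\geq2J)}\lesssim1$. Define
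\begin{gather*}
\mathcal E(t)=\int\Big(\frac12|\partial_ty|^2+\frac12|D^\alpha y|^2+\chi F^\sharp(t,x,y)-\mu\,\partial_ty\cdot iy\Big)dx,\\
Y(t)=\sup_{[0,t]}\big(\|\partial_ty\|_{L^2}+\|D^\alpha y\|_{L^2}+\|y\|_{L^{2k+2}}^{k+1}\big).
\end{gather*}
By convexity, $F^\sharp\geq F$. Therefore
\begin{equation}\label{coer}
Y(t)^2\lesssim\sup_{[0,t]}|\mathcal E|+m^{6/5}\mu^2 .
\end{equation}
We differentiate $\mathcal E$ on $\mathcal I_l$, using \eqref{eqy} and the identity $f(v)\cdot iv=0$ with $v=y+Z_\phi$. We find
\begin{align*}
\mathcal E'={}&\int(\chi f^\sharp-f(u)+\mathfrak g)\cdot(\partial_ty-i\mu y)\\
&+\int\chi\,\mathbf A\big[f(y+Z_\phi)\cdot(\partial_t-i\mu)Z_\phi\big]-\mu'\int\partial_ty\cdot iy=:\mathrm I+\mathrm{II}+\mathrm{III}.
\end{align*}

For $\mathrm I$, we write
$$
f(u)-\chi f^\sharp=(1-\chi)f(u)+\chi\big(f(u)-f(y+Z)\big)+\mathfrak o .
$$
The first term is $O(1)$ in $L^2$. By \eqref{new}, $u-y-Z=h+O(m^{-\infty})$ on the support of $\chi$. Thus \eqref{cons} and Lemma \ref{high} show that the second term is $\lessapprox\mu^{2-\kappa}$ in $L^2$. The third term may be replaced by $\Pi_{2K}\mathfrak o$. With \eqref{g}, we obtain
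$$
|\mathrm I|\lesssim m^{-2}\Delta^{-1}\mu\,(Y+m^{3/5}\mu).
$$

For $\mathrm{II}$, estimate \eqref{cov} gives
$$
(\partial_t-i\mu)Z_\phi=-\sum_j\lambda_j\partial_{\phi_j}Z_\phi+O(m^3\zeta/\Delta).
$$
The large terms disappear, since $\mathbf A[f(y+Z_\phi)\cdot\partial_{\phi_j}Z_\phi]=\mathbf A[\partial_{\phi_j}F(y+Z_\phi)]=0$. Hence
$$
|\mathrm{II}|\lesssim m^3\zeta\Delta^{-1}\int\chi(1+|y|)^{2k+1}\lesssim m^{-2}\Delta^{-1}\mu^2 .
$$
Finally, $|\mathrm{III}|\lesssim\mu'm^{3/5}Y$.

At $t_{2^l}$, the jump of $y$ is minus the jump of $h$. By Lemma \ref{high}, it is $\lessapprox\mu^{-\kappa}$ in $\cX$, and the jump of $(y,\partial_ty)$ is $\lessapprox\mu^{1-\kappa}$ in $\cH^\alpha$. The jump of $\mathcal E$ is thus $\lessapprox\mu^{-\kappa}(\mu Y+\mu^2)$. The sum of the jumps up to time $t$ is $O(\mu Y+\mu^2)$.

We have $|\mathcal E(0)|\lesssim A(0)^2\mu(0)^2$, $\mu'\geq0$ and $\int_0^Tm^{-2}\Delta^{-1}\lesssim1$. Integrating and using \eqref{coer}, we get
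$$
Y^2\lesssim m^{3/5}\mu Y+m^{6/5}\mu^2,\qquad\text{hence}\qquad Y\lesssim m^{3/5}\mu .
$$
The Gagliardo--Nirenberg inequality
$$
\|y\|_{L^\infty}\lesssim\|y\|_{L^{2k+2}}^{1-\epsilon}\|D^\alpha y\|_{L^2}^{\epsilon},\qquad\epsilon=\frac1{1+(k+1)(2\alpha-1)}\leq\frac\gamma k,
$$
gives $\|y\|_{L^\infty}^{k+1}\lesssim Y^{1+k\epsilon}\lesssim m^{6/5}\mu^{1+\gamma}$. Since $\|u-y\|_{\cX}\lesssim1$, the first two bounds in \eqref{H} are improved for $J$ large. This ends the proof of Proposition \ref{global}. In particular, \eqref{cons} and Lemma \ref{high} hold on the whole of $[0,T)$.

\section{Blow-up: Proof of Theorem \ref{main}}\label{sec-end}

Let
$$
\delta=w+z^{\rm old}-U=y+h-U .
$$
This function is continuous on $[0,T)\times\R$. We claim that
\begin{equation}\label{claim}
|\delta(t,x)|\leq\mu(t)^{-2\sigma/3}\qquad\text{for }0\leq t<T,\quad|x|\leq\ell(t).
\end{equation}
At $t=0$ the inequality is strict, by \eqref{seed} and \eqref{int}. We assume it up to time $t$ and improve it at that time. We have
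$$
\partial_t^2\delta+D^{2\alpha}\delta+\cL\delta=-H,\qquad H=f(u)-f_0(t,U)-\cL\delta-\mathfrak g+\mathfrak r .
$$
Both $\delta$ and $H$ are sums of an $L^2$ function and a function independent of $x$. Hence Duhamel's formula applies:
$$
\delta(t)=\delta_{\rm lin}(t)-\int_0^tE_1(t,t')H(t')\,dt' ,
$$
where $\delta_{\rm lin}$ solves the homogeneous equation with the data of $\delta$.

\textbf{The initial data.} Let $M(t,\xi)$ be the map which sends the data $(\delta(0),\delta'(0)/\mu(0))$ of the ODE in Proposition \ref{adiab}, with $\Lambda=\Lambda(\xi)$, to the value of its solution at time $t$. For $\xi$ in a fixed compact set, that proposition and the analogue of \eqref{dxi} give
$$
|M(t,\xi)|+\mu(0)|\partial_\xi M(t,\xi)|\lessapprox(\mu(0)/\mu(t))^{1/2}.
$$
Put $\mathbf v=(v_0^\omega,v_1^\omega/\mu(0))$ and $\mathbf U=(U(0),U'(0)/\mu(0))$, viewed as $\R^4$ valued. Then
$$
\delta_{\rm lin}(t,x)=M(t,0)(\mathbf v(0)-\mathbf U)+\frac1{2\pi}\int\big(e^{ix\xi}M(t,\xi)-M(t,0)\big)\widehat{\mathbf v}(\xi)\,d\xi .
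$$
For $|x|\leq\ell(0)$, \eqref{seed} and \eqref{int} give
$$
|\delta_{\rm lin}(t,x)|\lessapprox(\mu(0)/\mu(t))^{1/2}\mu(0)^{-\kappa}\leq\mu(t)^{-\sigma}.
$$

\textbf{The high frequencies.} The operator $1-P_{t'}$ annihilates constants. By \eqref{cons} and \eqref{g}, $\|f(u)-\cL(y+h)-\mathfrak g\|_{L^2}\lessapprox\mu^{2+\gamma}$. By (1) of Lemma \ref{prop}, the contribution of $(1-P_{t'})H$ is $O(\Theta_1(t))$.

\textbf{The low frequencies.} Write $H=\mathfrak o+\widetilde H$. Since $P_{t'}\mathfrak o=P_{t'}\Pi_{2K}\mathfrak o$, Lemma \ref{high} and (2) of Lemma \ref{prop} show that $P_{t'}\mathfrak o$ contributes $O(\Theta_1(t))$.

The bounds of Section \ref{sec-energy} and \eqref{g} give $\|\widetilde H\|_{L^1+L^\infty}\lessapprox\mu^2$. By (3) of Lemma \ref{prop}, the part of $\widetilde H(t')$ supported in $|x|\geq\ell(t')$ contributes $O(\Theta_1(t))$ on $|x|\leq\ell(t)$.

On $|x|\leq\ell(t')$ we have $\chi=1$, and, omitting the arguments $t'$ and $x$,
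\begin{align*}
\widetilde H={}&\big[f(u)-f(y+Z)\big]+\big[f^\sharp(y)-f_0(y)\big]\\
&+\big[f_0(y)-f_0(U)-\cL(y-U)\big]-\cL h-\mathfrak g+\mathfrak r .
\end{align*}
In this region $|y-U|\lesssim\mu^{-2\sigma/3}$, by \eqref{claim} and Lemma \ref{high}. The third bracket is thus $O(\mu^{2-4\sigma/3})$. All the other terms are $\lessapprox\mu^{2-\kappa}$, by \eqref{int}, \eqref{new}, \eqref{freeze}, Proposition \ref{profile} and Lemma \ref{high}. Since $4\sigma/3\leq\kappa$, assertion (2) of Lemma \ref{prop} bounds the contribution of this region by a constant times
$$
\Theta_1(t)\int_0^tm^{C}\mu^{\sigma-1}\mu^{2-4\sigma/3}\,dt'\lesssim\Theta_1(t).
$$

\textbf{Conclusion.} We have shown that $|\delta(t,x)|\lessapprox\mu(t)^{-\sigma}$ for $|x|\leq\ell(t)$. For $Q$ large and then $J$ large, this is at most $\frac12\mu(t)^{-2\sigma/3}$. Hence \eqref{claim} holds on $[0,T)$.

Since $u=U+\delta+z-z^{\rm old}$, we obtain
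$$
|u(t,x)|\geq|U(t)|-2\geq\tfrac12\mu(t)^{1/k}\qquad\text{for }|x|\leq\ell(t).
$$
Moreover, $(T-t)\mu(t)\approx m(t)^{60.9}$, so $(T-t)\mu(t)\geq2^k$ for $J$ large. It follows that
$$
\ell(t)\geq\mu(t)^{1-\kappa}(T-t)\geq(T-t)^\kappa\geq(T-t)^{1/2},
$$
and \eqref{rate} is proved. Proposition \ref{global} gives $T^*\geq T$, and \eqref{rate} forces $T^*=T$. All of this takes place on an event of positive probability.

As $J\to\infty$, the time $T$ tends to zero and the data \eqref{data} converge to $(v_0,v_1)$ in $\cH^{s_0}$. The admissible pairs $(v_0,v_1)$ are dense in $\cH^s$. Theorem \ref{main} follows. \qed

\end{document}
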